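\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{\mathcal{H}om}
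\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{The Dimension of Brill-Noether Loci\\ of Classical Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a general spectral curve of degree $n$ in the cotangent bundle of a general curve of genus $g$. We compute the dimension of all its Brill-Noether loci $W^r_d$ if $n=2$ and $g\geq 5$, and for every $n$ if $g$ is large. The dimension is the larger of the Brill-Noether number and the dimension of the locus of line bundles induced from the base curve. The formula fails for $(n,g)=(2,4)$, and it fails for every fixed $g$ once $n$ is large. A main step is a bound for the codimension of superabundant components of higher rank Brill-Noether loci.
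\end{abstract}

\section{Introduction}

On a general curve of genus $g$ the locus $W^r_d$ has dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$ for $d\leq g-1$, see \cite{ACGH}. A curve which covers another curve inherits linear systems from it. One would like to know whether these explain all deviations from the classical formula. For general covers of $\PP^1$ the dimensions were found by Pflueger \cite{Pf} and Jensen-Ranganathan \cite{JR}, and they were refined to splitting loci by H.~Larson \cite{La}. Spectral curves over $\PP^1$ are treated in \cite{LV} and \cite{No1}.

Less is known over a base of positive genus. Knutsen and Lelli-Chiesa \cite{KL} describe the pencils on general covers of an elliptic curve. Here we study the \textbf{classical spectral curves} of Hitchin \cite{Hi}. Let $C$ be a complex curve of genus $g\geq2$ with canonical bundle $K$. A point of $\bigoplus_{i=1}^nH^0(K^i)$ defines a curve $\tC$ in the total space of $K$. It has genus $\tg=n^2(g-1)+1$ and comes with a cover $\psi:\tC\to C$ of degree $n$. For $n=2$, Nollau stratified $W^1_d(\tC)$ by the stability type of $\psi_*L$ and studied the dimensions of the strata. His central result is:

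\begin{theorem}[{\cite[Theorem B]{No1}}]
Let $C$ be general of genus $g\geq3$ and let $\tC$ be a general classical spectral curve of degree $2$. The locus of $L\in W^1_d(\tC)$ with $\psi_*L$ stable is empty for $d\leq 2g$ and has dimension $\rho(\tg,1,d)$ for $2g+1\leq d\leq 4g-3$.
\end{theorem}

For arbitrary $r$ and $n$ the stable stratum is governed by the higher rank Brill-Noether loci of $C$, whose dimensions are in general unknown, and by the restricted Hitchin map studied in \cite{No1,No2}. We show that the dimension of $W^r_d(\tC)$ can nevertheless be determined. By Serre duality it suffices to treat $r\geq1$ and $d\leq\tg-1$.

\begin{definition}
The \textbf{induced locus} $I^r_d(\tC)\subset W^r_d(\tC)$ consists of the line bundles $\psi^*A(D-D')$ of degree $d$, where $A\in\Pic(C)$, the divisors $D,D'$ on $\tC$ are effective, and $h^0(\psi^*A)-\deg D'\geq r+1$.
\end{definition}

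The dimension of $I^r_d(\tC)$ is read off from the classical Brill-Noether theorem on $C$, see equations (\ref{eq:dimI}) and (\ref{eq:pullback}). We put $\dim\emptyset=-\infty$.

\begin{thmA}
For every $n\geq2$ there is an integer $g_0(n)$, with $g_0(2)=5$, such that the following holds. Let $C$ be a general curve of genus $g\geq g_0(n)$ and let $\tC$ be a general classical spectral curve of degree $n$ over $C$. Then for all $r\geq1$ and $d\leq\tg-1$
\[
\dim W^r_d(\tC)=\max\left\{\rho(\tg,r,d),\ \dim I^r_d(\tC)\right\}
\]
if the right hand side is nonnegative. Otherwise $W^r_d(\tC)$ is empty.
\end{thmA}

For double covers the formula reads as follows.

\begin{corollary}\label{cor:double}
Let $n=2$, $g\geq5$, $r\geq1$ and $d\leq4g-4$. Put $\kappa=\max\{0,g+r-\lfloor d/2\rfloor\}$. Consider the numbers
\[
\begin{array}{ll}
\rho(4g-3,r,d),&\\
d-g-2r-\kappa(r-1),&\text{provided that }\kappa(r+1)\leq g,\\
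d-2g-2r+4,&\text{provided that }d\geq 3g-4+r.
\end{array}
\]
The largest of them is $\dim W^r_d(\tC)$ if it is nonnegative. Otherwise $W^r_d(\tC)$ is empty.
\end{corollary}

\begin{remark}
The hypothesis on the genus cannot be removed. In Section \ref{sec:examples} we show that $g_0(2)=5$ is optimal and that $g_0(n)$ has to tend to infinity with $n$. For $n\geq3$ we give no explicit value of $g_0(n)$, and we do not determine the dimensions for $g<g_0(n)$.
\end{remark}

As in \cite{No1} we push line bundles down to $C$. Let $\Bun$ be the stack of vector bundles $V$ on $C$ of rank $n$ with $\chi(V)=a-b$, and let $B(a,b)\subset\Bun$ be the locus where $h^0(V)\geq a$. Its components have codimension at most $ab$, and components of smaller codimension exist even on general curves, see \cite{GT}. Put
\[
\Psi(a,b)=(n-1)(g-1+a)+b-\max\{0,n-a\}\lfloor g/a\rfloor .
\]
This is the naive number of conditions for $V$ to contain a line bundle with $a$ sections. In Section \ref{sec:bun} we prove:

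\begin{thmB}
Let $C$ be general of genus $g\geq2$ and let $2\leq a\leq b$. Assume that $n=2$, or that $a\leq n$, or that $g$ is large in terms of $n$. Then every component of $B(a,b)$ has codimension at least $\min\{ab,\Psi(a,b)\}$.
\end{thmB}

To prove it we lift a component to the Jacobian of an auxiliary cover of $C$. Monodromy then forces its limit to meet prescribed subvarieties of a degenerate Jacobian, where limit linear series apply.

Section \ref{sec:prelim} collects dimension estimates for Higgs bundles. Section \ref{sec:double} proves Theorem A for $n=2$. For $n\geq3$, Theorem B settles the range $r+1\leq (g-1)/4$. The remaining range requires an analysis of the Harder-Narasimhan slopes of $\psi_*L$, given in Section \ref{sec:slopes}. The proof is completed in Section \ref{sec:higher}.

\section{Preliminaries on spectral curves}\label{sec:prelim}

Throughout, $C$ is a general complex curve of genus $g\geq 2$. We write $\gamma=g-1$ and $x_+=\max\{x,0\}$. We have $K_{\tC}=\psi^*K^n$ and
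\[
\psi_*\psi^*A=\bigoplus_{j=1}^{n}AK^{1-j},\qquad \deg\psi_*L=\deg L-n(n-1)\gamma .
\]
We replace $(r,d)$ by $a=r+1$ and $b=\tg-d+r$, and we write $W(a,b)$ and $I(a,b)$ for the two loci. Then $d=n^2\gamma+a-b$ and $\rho=\tg-ab$. The range of Theorem A is $2\leq a\leq b$. The inequality $\geq$ in Theorem A follows from the classical existence theorem \cite[Chapter V]{ACGH}, so only the upper bound has to be proved.

\subsection{Induced line bundles}

\begin{lemma}\label{lem:add}
Let $\Gamma$ be a smooth curve and $Y\subsetneq\Pic^d(\Gamma)$ an irreducible closed subset. Then $Y+\Gamma$ and $Y-\Gamma$ have dimension $\dim Y+1$.
\end{lemma}
\begin{proof}
Otherwise $Y$ is invariant under all differences of two points, and these generate $\Pic^0(\Gamma)$.
\end{proof}

It follows that
\begin{equation}\label{eq:monotone}
\dim W(a,b')\geq\dim W(a,b)+b-b'\qquad\text{for }1\leq b'\leq b.
\end{equation}
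Consider irreducible locally closed sets $S\subset\Pic(C)$ on which $x=h^0(\psi^*A)$ and $y=h^1(\psi^*A)$ are constant. Call $S$ \textbf{admissible} for $(a,b)$ if $x\geq a$ and $y\geq b$. One obtains $I(a,b)$ from the sets $\psi^*S$ with $S$ admissible by subtracting $x-a$ points and adding $y-b$ points. Hence
\begin{equation}\label{eq:dimI}
\dim I(a,b)=\max_{S\text{ admissible}}(\dim S+x+y)-a-b .
\end{equation}
For $a,b\geq2$ an admissible $S$ has degree $2m\gamma+f$ with $0\leq m<n$ and $0\leq f<2\gamma$. Then
\begin{equation}\label{eq:pullback}
x=mf+m^2\gamma+h^0(AK^{-m}),\qquad y=x+n^2\gamma-n\deg A,
\end{equation}
except that $x=m^2\gamma+2$ if $A=K^m$ with $m\geq1$. So the maximum in (\ref{eq:dimI}) is computed by the loci $W^s_f(C)$ and the powers of $K$.

We will use the convex function
\[
F(e)=g+\sum_{j=1}^n|e-(2j-1)\gamma|=F(2n\gamma-e).
\]
It is nonincreasing for $e\leq n\gamma$. A general $A$ of degree $e$ satisfies $g+x+y=F(e)$.

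\begin{lemma}\label{lem:F}
Let $S$ have degree $e$. Then $\dim S+x+y\leq F(e)+4$. If $g\geq4$ and $e\leq n\gamma$, then $\dim S+x+y\leq F(e-1)$.
\end{lemma}
\begin{proof}
A summand of $\psi_*\psi^*A$ contributes $|\chi|+2\min\{h^0,h^1\}$ to $x+y$. If two summands have $h^0h^1>0$, then $A$ is a power of $K$ and $\dim S+x+y=F(e)+4-g$. Otherwise the Brill-Noether theorem gives the bound $F(e)+2\min\{h^0,h^1\}-h^0h^1$ for a suitable summand. This is at most $F(e)$ unless $h^0=h^1=1$. In that case it is $F(e)+1$ and $e=(2j-1)\gamma$ for some $j$. Then $F(e-1)-F(e)=n-2j+2$, which is positive for $e\leq n\gamma$.
\end{proof}

\subsection{Dimension estimates for Higgs bundles}

By \cite{BNR} a line bundle $L$ on a smooth spectral curve is the same as a Higgs bundle $(V,\phi)$ with the given characteristic polynomial, where $V=\psi_*L$. No proper subbundle of $V$ is invariant under $\phi$. Let $\mu_1\geq\dots\geq\mu_n$ be the Harder-Narasimhan slopes of $V$, repeated according to the ranks. If $G,G'$ are steps of the Harder-Narasimhan filtration, then
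\begin{equation}\label{eq:gap}
\mu_{\min}(G)-\mu_{\max}(V/G')>2\gamma\quad\Longrightarrow\quad\phi(G)\subset G'\otimes K .
\end{equation}
In particular $\mu_j-\mu_{j+1}\leq2\gamma$.

The Higgs bundles of fixed degree with smooth spectral curve form a smooth variety $\cH$ of dimension $2\tg$. Suppose that $W(a,b)\neq\emptyset$ for general $\tC$, and let $c$ be its codimension in $\Pic^d(\tC)$. Choose a component $\cZ$ of $\{h^0(V)\geq a\}\subset\cH$ which has codimension $c$ and dominates the Hitchin base. We call a general point $(V,\phi)$ of $\cZ$ a \textbf{general member}. It has $h^0(V)=a$ and $h^1(V)=b$ by \cite[IV, Lemma 3.5]{ACGH}.

\begin{lemma}\label{lem:estimates}
Let $(V,\phi)$ be a general member.
\begin{itemize}
\item[(i)] If the bundles $V$ depend on at most $w$ parameters, then $\dim W(a,b)\leq w$.
\item[(ii)] If $V$ is simple, then $c$ is the codimension of a component of $B(a,b)$ through $V$.
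\item[(iii)] If $V$ is not simple, then $c\geq2(n-1)\gamma+1-n$.
\item[(iv)] Choose some steps of the Harder-Narasimhan filtration. Let $\fp\subset\End(V)$ be the subbundle preserving them, $\fn$ its nilradical, and $\fq=\{\xi\in\End(V):[\phi,\xi]\in\fn\otimes K\}$. Then $c\geq h^0(\fn\otimes K)-h^0(\fq)$.
\end{itemize}
\end{lemma}
\begin{proof}
The points of $\cH$ with given $V$ form a set of dimension $h^0(\End(V)\otimes K)-h^0(\End(V))+1=\tg$. This proves (i).

The image of $T\cH\to H^1(\End(V))$ is the kernel of $[\phi,-]$, see \cite{Ni}. By Serre duality it is the annihilator of $[\phi,H^0(\End(V))]$. So $\cH\to\Bun$ is smooth where $V$ is simple, which gives (ii). The tangent space of the reduced variety $\cZ$ maps into the image of $H^1(\fp)$, which annihilates $H^0(\fn\otimes K)$. Thus $c$ is at least the dimension of $H^0(\fn\otimes K)$ modulo its intersection with $[\phi,H^0(\End(V))]$. This gives (iv).

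For (iii) let $\mathcal S\subset\Bun$ be the image of a small open subset of $\cZ$. The count in (i) gives $\dim W(a,b)\leq\dim\mathcal S+h^0(\End(V))$. This is at most the dimension of the stack of pairs $(V,\xi)$ with $\xi$ a nonscalar endomorphism. We bound it by the method of Laumon \cite{Lau}. Assume first that $\xi$ is nilpotent. Let $\fp,\fn$ belong to the filtration by the $\ker\xi^j$, whose graded pieces have ranks $n_j$. Deformations of $V$, the filtration and $\xi$ are controlled by $[\xi,-]:\fp\to\fn$. This map is generically surjective, so the second hypercohomology vanishes. The stratum therefore has dimension $-\chi(\fp/\fn)=\gamma\sum n_j^2$. In general we apply this to each generalized eigenspace and add at most $n$ parameters for the eigenvalues. There are at least two graded pieces in total. Hence $\dim W(a,b)\leq((n-1)^2+1)\gamma+n$.
\end{proof}

\begin{definition}
A complete flag of subbundles $0=F_0\subset\dots\subset F_n=V$ is \textbf{adapted} if $\phi(F_j)\subset F_{j+1}\otimes K$ for all $j<n$. We put $M_j=F_j/F_{j-1}$. The induced map $M_j\to M_{j+1}K$ is nonzero. We denote its divisor by $T_j$ and put $t_j=\deg T_j$.
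\end{definition}

Suppose that $E\subset V$ is a subbundle such that $E\to(V/E)\otimes K$ has rank one. Then $E$ belongs to an adapted flag. Indeed, at the generic point one extends $E$ upwards by $F_{j+1}=F_j+\phi F_j$ and downwards by $F_{j-1}=F_j\cap\phi^{-1}F_j$. The ranks change by at most one, and by exactly one because there are no invariant subbundles.

\begin{lemma}\label{lem:flag}
\begin{itemize}
\item[(i)] If $\psi_*L$ has an adapted flag, then any one $M_l$ together with $T_1,\dots,T_{n-1}$ determines $L$ up to finitely many choices.
\item[(ii)] Suppose that the general member has an adapted flag with $a\leq\chi(F_{l-1})+h^0(M_l)$ for some $l$. Then $\dim W(a,b)\leq\dim I(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The data determine $M_1$ and $\deg L$. By adjunction $L=\psi^*M_1(D)$ with $D$ effective. Away from the $T_j$ the subbundle $M_1$ generates $V$ under $\phi$. Hence $D$ is supported over the $T_j$.

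(ii) Put $A=M_lK^{l-1}$. From $\deg M_{j+1}=\deg M_j-2\gamma+t_j$ we get
\begin{equation}\label{eq:degrees}
\chi(AK^{1-j})\geq\chi(M_j)+t_j\ \ (j<l),\qquad \chi(AK^{1-j})\leq\chi(M_j)-t_{j-1}\ \ (j>l).
\end{equation}
The hypothesis is equivalent to $b\leq h^1(M_l)-\chi(V/F_l)$. Therefore $h^0(\psi^*A)\geq a+\sum_{j<l}t_j$ and $h^1(\psi^*A)\geq b+\sum_{j\geq l}t_j$. So $A$ varies in an admissible set $S$. By (i) we have $\dim W(a,b)\leq\dim S+\sum t_j$, and we conclude by (\ref{eq:dimI}).
\end{proof}

\section{Brill-Noether loci in the stack of vector bundles}\label{sec:bun}

In this section $\cX$ is a component of $B(a,b)$ of codimension $c<ab$, and $V\in\cX$ is general. We have to show $c\geq\Psi(a,b)$. Note that $h^0(V)=a$. Otherwise a general lower Hecke modification followed by a general upper one would deform $V$ inside $B(a,b)$ to a bundle with one section less.

Suppose that $V$ is an extension of a coherent sheaf $Q$ of rank $q$ by a bundle $E$ of rank $p$, and that the pairs $(E,Q)$ lie in a locus of codimension $c'$ in the product of the stacks of coherent sheaves. These stacks have dimensions $p^2\gamma$ and $q^2\gamma$, and the stack of extensions has relative dimension $-\chi(Q,E)$. Hence
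\begin{equation}\label{eq:ext}
c\geq pq\gamma+q\chi(E)-p\chi(Q)+c'.
\end{equation}

\subsection{Bundles with few sections}

\begin{proof}[Proof of Theorem B for $a\leq n$]
Let $E\subset V$ be the subsheaf generated by $H^0(V)$, of rank $p$ and degree $e$. If $p=a$, then the Petri map of $V$ is injective and $c=ab$. So $p<a$. A general choice of $p-1$ sections spans a subbundle of $E$. The quotient is a line bundle $A$ of degree $e$, generated by a space $U$ of $k=a-p+1$ independent sections.

The quotient $\OO_C^{\oplus a}\to E$ is determined by the quotient $\OO_C^{\oplus k}\to A$, with kernel $R$, and a map $R\to\OO_C^{\oplus p-1}$. The first depends on at most $\rho(g,k-1,e)+k^2-1$ parameters. The image of $U\otimes H^0(K)$ in $H^0(AK)$ has dimension at least $k+g-1$, so
\[
h^0(R^\vee)\leq k+(e+\gamma)-(k+g-1)=e .
\]
Dividing by $GL_a$ we see that $E$ lies in a substack of dimension at most $ae-(a-p)\gamma-a^2$. Now (\ref{eq:ext}) gives
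\[
c\geq(n-a)e+pb+(a-p)(a+\gamma).
\]
Let $d_s=s+\lceil gs/(s+1)\rceil$ be the gonality sequence of $C$. Then $e\geq d_{a-p}$ and $\Psi(a,b)=(n-a)d_{a-1}+b+(a-1)(a+\gamma)$. The ratio $d_s/s$ is nonincreasing, since it lies between $1+g/(s+1)$ and $1+g/s$. With $\tau=(a-p)/(a-1)$ we obtain $e\geq\tau d_{a-1}$, and so $c\geq\tau\Psi(a,b)+(1-\tau)ab$. As $c<ab$, this gives $c\geq\Psi(a,b)$.
\end{proof}

\subsection{Degeneration of an auxiliary cover}

We write $(s,v)$ for the box in row $s$ and column $v$ of a Young diagram. Its content is $v-s$. The chains of elliptic curves with torsion and the labelled diagrams used below come from Pflueger's work \cite{Pf}.

\begin{proposition}\label{prop:degeneration}
One can write $c=(n-1)g+t+i$ with $t\geq1$ and $i\geq0$ such that:
\begin{itemize}
\item[(i)] The locus $\{M\in\Pic^0(C):h^0(V\otimes M)\geq a\}$ has codimension at most $i$.
\item[(ii)] There is a Young diagram $\Lambda$ containing all but at most $ni$ boxes of the rectangle with $a$ rows and $b$ columns. Its boxes carry labels in $\{1,\dots,t\}$ which strictly decrease along rows and columns, and boxes with the same label have the same content modulo $n$.
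\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Lifting to a Jacobian.} Let $N$ be a line bundle of large even degree and let $\varphi\in H^0(\End(V)\otimes N)$ be general. Its spectral curve $f:\Gamma\to C$ is smooth, because a singularity at a given point of the total space of $N$ imposes three conditions on $\varphi$. We have $V=f_*L$ for a line bundle $L$. Since $f_*\OO_\Gamma=\bigoplus_{j=0}^{n-1} N^{-j}$, the curve $\Gamma$ is connected and $f$ does not factor through a nontrivial \'etale cover.

For every nonzero $\eta\in H^0(\End(V)\otimes K)$ the equation $\tr(\eta\varphi)=0$ imposes more than $h^0(\End(V)\otimes K)$ conditions on $\varphi$, once $\deg N$ is large. So $\eta\mapsto\tr(\eta\varphi)$ is injective. Dually $H^1(N^{-1})\subset H^1(\OO_\Gamma)$ surjects onto $H^1(\End(V))$. Thus $f_*:\Pic(\Gamma)\to\Bun$ is smooth at $L$.

Let $g'$ be the genus of $\Gamma$ and $d'=\deg L$. Let $\Hur$ be the stack of covers of $C$ of degree $n$ and genus $g'$ which are surjective on fundamental groups. It is smooth. The simply branched covers are dense in it and have monodromy group $S_n$. Hence $\Hur$ is irreducible by \cite{GHS}, which requires at least $2n$ branch points. Smoothness of $f_*$ is an open condition. So for general $\Gamma\in\Hur$ the preimage of $\cX$ in $\Pic^{d'}(\Gamma)$ has a component $Y$ of codimension $c$ dominating $\cX$.

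Let $\overline Y$ be the image of $Y$ in $\overline J=\Pic^{d'}(\Gamma)/f^*\Pic^0(C)$ and let $j$ be its codimension. Put $i=c-j$ and $t=(j-(n-1)g)_+$. The general fiber of $Y\to\overline Y$ has dimension $g-i$. This proves (i).

\medskip
\textbf{Monodromy.} The stack $\Hur$ receives the smooth members of the very ample system $|N'\boxtimes\OO(n)|$ on $C\times\PP^1$, where $\deg N'=\frac n2\deg N$. Their vanishing cohomology is $H^1(\overline J,\mathbb Q)$. The monodromy of a Lefschetz pencil is Zariski dense in the symplectic group of this space \cite[Th\'eor\`eme 5.10]{De}. The class of $\overline Y$ is fixed by a subgroup of finite index in the monodromy group of $\Hur$. It is therefore a positive multiple of the $j$-th power of any monodromy invariant ample class.

\medskip
\textbf{The degeneration.} Let $x\in C$ be general. Attach $n$ copies $C_1,\dots,C_n$ of $(C,x)$ to $\PP^1$ at the $n$-th roots of unity. At $\infty$ attach a chain of $m=g'-ng$ elliptic curves $(E_k,P_k,Q_k)$, with $P_1=\infty$ and $Q_k=P_{k+1}$, where $P_k-Q_k$ has exact order $n$. Call the result $\Gamma_0$. The identity on the $C_l$, the map $z\mapsto z^n$ and the pencils $\langle nP_k,nQ_k\rangle$ make it an admissible cover of $C$ with a chain of rational curves attached. It can be smoothed \cite{HM} to covers of $C$, and these lie in $\Hur$.

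Choose a one-parameter family through $\Gamma_0$ and a general $\Gamma$. After base change, $Y$ and $\overline Y$ have limits
\[
Y_0\subset\prod_l\Pic(C_l)\times\prod_k\Pic(E_k),\qquad\overline Y_0\subset\overline J_0 .
\]
Here the multidegree is fixed and $\overline J_0$ is the quotient by the diagonal $\Pic^0(C)$. The limit $Y_0$ has pure codimension $c$. It maps onto $\overline Y_0$, and all components of all fibers have dimension at least $g-i$. The class of the limit cycle $\overline Y_0$ is still a positive multiple of the $j$-th power of an ample class. So $\overline Y_0$ meets every closed subvariety of dimension at least $j$. As $(n-1)g+t\geq j$, we conclude:
\begin{equation}\label{eq:onto}
Y_0\longrightarrow\prod_{k>t}\Pic(E_k)\quad\text{is surjective.}
\end{equation}

\medskip
\textbf{Limit linear series.} Take a point of $Y_0$ whose components on $E_k$ are general for $k>t$. It underlies a possibly crude limit $g^{a-1}_{d'}$ in the sense of \cite{EH}. Let $\alpha^k_1>\dots>\alpha^k_a$ be the vanishing orders of the $E_k$-aspect at $P_k$, and put $\alpha^{m+1}_s=d'-s+1$. Some nonzero section of this aspect vanishes to order at least $\alpha_s^k$ at $P_k$ and at least $d'-\alpha_s^{k+1}$ at $Q_k$. Hence $\alpha^k_s\leq\alpha^{k+1}_s$. Equality forces the underlying line bundle to be $\OO(\alpha^k_sP_k+(d'-\alpha^k_s)Q_k)$. Then $k\leq t$, and $\alpha_s^k$ is determined modulo $n$ by $k$.

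Put $\lambda^k_s=\alpha^k_s-d'+(m-k+1)+s-1$. This is nonincreasing in $s$, and we have $\lambda^{m+1}_s=0$ and $\lambda^k_s\leq\lambda^{k+1}_s+1$. Let $\Lambda$ consist of the boxes $(s,v)$ with $1\leq v\leq\lambda^k_s$ for some $k$. Label such a box by the largest possible $k$. Then $v=\lambda_s^k=\lambda_s^{k+1}+1$, so we are in the equality case above. Thus $k\leq t$, and $k$ determines $v-s$ modulo $n$. The labels weakly decrease along rows and columns. They decrease strictly, since the contents of adjacent boxes differ by one.

For $M\in\Pic^{d'}(C)$ with vanishing orders $\alpha_1>\alpha_2>\cdots$ at $x$ put $\wt(M)=\sum_s(\alpha_s-d'+g+s-1)_+$. By the pointed Brill-Noether theorem \cite[Theorem 4.5]{EH}, the locus $\{\wt\geq w\}$ has codimension at least $w$. Let $L_l$ be the line bundle of the $C_l$-aspect, and let $\nu$ be the number of boxes of the rectangle outside $\Lambda$. We claim
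\begin{equation}\label{eq:nu}
\nu\leq\sum_{l=1}^n\wt(L_l).
\end{equation}
Let $s_0$ be the number of $s$ with $\lambda^1_s\geq b$, and put $a'=a-s_0$. In the $\PP^1$-aspect take the subspace of dimension $a'$ with the highest vanishing at $\infty$. Its ramification weight is at least $\sum_{s>s_0}(m+s_0-\lambda^1_s)$ at $\infty$, and at least $a'g-\wt(L_l)$ at the node with $C_l$. By the Pl\"ucker formula the total weight is $a'(d'-a'+1)$. Since $b=g'-d'+a-1$, we get $\sum_{s>s_0}(b-\lambda^1_s)\leq\sum_l\wt(L_l)$. This proves (\ref{eq:nu}).

If $t=0$, then $\nu=ab$. By (\ref{eq:nu}) the general fiber of (\ref{eq:onto}) has codimension at least $ab$ in $\prod_l\Pic(C_l)$, which contradicts $c<ab$. So $t\geq1$ and $c=(n-1)g+t+i$. Finally we move our point to a general point of a component of its fiber over $\overline Y_0$. Each $L_l$ then moves in a family of dimension at least $g-i$. Hence $\wt(L_l)\leq i$ and $\nu\leq ni$.
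\end{proof}

\subsection{Bundles with many sections}

The next lemma is in the spirit of Raynaud's study of generic twists \cite{Ra}.

\begin{lemma}\label{lem:twist}
Let $U$ be a vector bundle of rank at most $n$. Suppose that $h^0(U\otimes M)\geq a\geq1$ for all $M$ in a subvariety of $\Pic^0(C)$ of codimension at most $i$. Then $U$ has a nonzero subbundle $E$ with $\chi(E)\geq a-n(i+n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:add} we have $h^0(U\otimes M)\geq a$ for general $M$ of any degree $k\geq i$. Let $E_M\subset U$ be the subbundle generically generated by $H^0(U\otimes M)$. Its rank is positive and nondecreasing in $k$, because $E_M\subset E_{M(x)}$. So it is the same in degrees $k$ and $k+1$ for some $k$ with $i\leq k<i+n$. For general $M$ of degree $k$ and general points $x,y$ we get $E_M=E_{M(x)}=E_{M(x-y)}$. Repeating this $g$ times shows that $E=E_M$ is independent of the general $M$.

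Since $E\otimes M$ is generically generated, $h^1(E\otimes M(-x))=h^1(E\otimes M)$. The pair $(M(-x),x)$ is general, and adding a general point lowers a nonzero $h^1$. So both numbers vanish, and $\chi(E)+k\rk E=h^0(U\otimes M)\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem B for $a>n$]
Suppose that $c<\Psi(a,b)$. We use Proposition \ref{prop:degeneration} and write $\nu$ for the number of missing boxes. With $u=(n-1)(a-1)+b-t$, the assumption says $i\leq u-1$. Hence
\begin{equation}\label{eq:missing}
\nu\leq n(u-1).
\end{equation}
A box $(s,v)$ of $\Lambda$ satisfies $s+v-1\leq t$, because the labels are strictly monotone.

For $n=2$ this means that $\Lambda$ misses the last $u$ antidiagonals of the rectangle. As $u\leq a+b-2$, they contain at least $2u-1$ boxes. This contradicts (\ref{eq:missing}).

Let $n\geq3$. We show that $u$ is bounded in terms of $n$. First, $nu>\nu\geq a(b-t)\geq a(u-(n-1)a)$. Since $a>n$, this gives $u<n^2a$. Next let $(s,v)\in\Lambda$ with $s\leq v$. Among the boxes in the first $v$ columns take those of content $0,\dots,n-1$ in the rows above $s$, and those of content $\geq0$ in row $s$. Of two boxes with equal label, the one in the higher row has content larger by at least $n$. So the chosen boxes have distinct labels, and counting them gives
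\[
t>(n-1)(s-1)+v-n^2 .
\]
Put $y=\lfloor u/n^2\rfloor-1<a$. If $y\geq1$, this inequality excludes the box $(a-y+1,b-y+1)$ from $\Lambda$. Then $y^2\leq\nu<nu$. So $u$ and $i$ are bounded in terms of $n$.

By Lemma \ref{lem:twist}, $V$ has a subbundle $E$ of rank $p\geq1$ with $\chi(E)=a-\kappa$, where $\kappa$ is bounded above in terms of $n$. We have $b^2\geq ab>c>g$. For large $g$ we may thus assume $b>(n+1)\kappa$. In particular $Q=V/E$ has rank $q\geq1$. Equation (\ref{eq:ext}) becomes
\[
c\geq\Psi(a,b)+(p-1)(q-1)\gamma+(p-1)(b-a)+c'-n\kappa .
\]
We reach a contradiction once $(p-1)(b-a)+c'\geq n\kappa$. This is clear if $\kappa\leq0$, so let $\kappa>0$. The stack of bundles with a nonzero section is smooth of the expected dimension. Hence having a section is a condition of codimension at least $1-\chi$. If $h^0(Q)>0$, this gives $c'\geq b-\kappa+1>n\kappa$. Otherwise $h^0(E)=a$ and $h^1(E)=\kappa$. For $p=1$ the Brill-Noether theorem gives $c'\geq a\kappa>n\kappa$. For $p\geq2$ Serre duality gives $c'\geq a-\kappa+1$, and so $(p-1)(b-a)+c'>n\kappa$.
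\end{proof}

\section{Spectral double covers}\label{sec:double}

Let $n=2$. We first evaluate (\ref{eq:dimI}). Put
\[
\Delta=2g+2-a-b,\qquad\kappa=(2-\lfloor\Delta/2\rfloor)_+ .
\]
This is the number $\kappa$ of Corollary \ref{cor:double}. The set $S=\{K\}$ is admissible if and only if $b\leq g+1$, and it contributes $\Delta$. Now let $A\neq K$ have degree at most $2\gamma$ and put $k=h^1(A)$. Then $x=h^0(A)$ and $y=2k+2\gamma-x$. Such bundles exist only for $xk\leq g$, and they contribute $\Delta+g-4-k(x-2)$. The best choice is $x=a$ and $k=\kappa$. The case $\deg A>2\gamma$ is Serre dual and gives nothing better, as $a\leq b$. So $\dim I(a,b)$ is the larger of
\begin{equation}\label{eq:I2}
\Delta+g-4-\kappa(a-2)\quad(\text{if }\kappa a\leq g)\qquad\text{and}\qquad\Delta\quad(\text{if }b\leq g+1).
\end{equation}
Thus Corollary \ref{cor:double} follows from Theorem A. From (\ref{eq:I2}) we also get, for $g\geq5$,
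\begin{equation}\label{eq:Delta}
\dim I(a,b)\geq\Delta\quad\text{if $\Delta\geq2$, or $b\leq g+1$, or $a=2$ and $\Delta\geq0$.}
\end{equation}
Here we used that $\Delta\geq2$ and $b\geq g+2$ imply $a\leq g-2$.

\begin{proof}[Proof of Theorem A for $n=2$]
Let $g\geq5$ and let $(V,\phi)$ be a general member. We have $\deg V=2a-4+\Delta\leq2\gamma$. Every line subbundle $M_1\subset V$ with quotient $M_2$ is an adapted flag. By Lemma \ref{lem:flag} we may assume that always
\begin{equation}\label{eq:strict}
h^0(M_1)<a\quad\text{and}\quad h^1(M_2)<b .
\end{equation}
In particular $h^0(M_2)>0$ and $h^1(M_1)>0$. For a line bundle $M$ put $\Cliff M=g+1-h^0(M)-h^1(M)$. Then $\Cliff M_1+\Cliff M_2\leq\Delta$. In degrees $0,\dots,2\gamma$ we have $\Cliff M\geq0$. Since $g\geq5$, the Brill-Noether theorem shows that in these degrees $\Cliff M\leq1$ holds only for $\OO_C$, $\OO_C(x)$, $K(-x)$ and $K$.

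\medskip
\textbf{The bundle $V$ is simple.} If $a=2$, the two sections are generically independent by (\ref{eq:strict}). So the Petri map is injective and $c=ab$. If $\Delta\geq4$, then $\tg-\Psi(a,b)=\Delta+g-4\leq\dim I(a,b)$, and we conclude by Theorem B and Lemma \ref{lem:estimates} (ii).

It remains to exclude $a\geq3$ and $\Delta\leq3$. Suppose that some $M_1$ has $h^0(M_1)\geq2$. Then $2\leq\deg M_1\leq2\gamma$ and $0\leq\deg M_2\leq2\gamma-2$. One of the two has Clifford index at most $1$, and either way $\deg M_2\leq1$. As $M_2$ is effective, there is a nonzero map $M_2\to M_1$. This contradicts simplicity. So the kernel of $\bigwedge^2H^0(V)\to H^0(\det V)$ contains no nonzero decomposable vector, and $h^0(\det V)\geq2a-3\geq3$ as in \cite{PR}. From $\deg V\leq2a-1$ we get $h^1(\det V)\geq g-3$. This is impossible, because $3(g-3)>g$.

\medskip
\textbf{The bundle $V$ is not simple.} Then either $V=M_1\oplus M_2$ with $\deg M_1\geq\deg M_2$, or $V$ is a nonsplit extension of $M_2$ by $M_1$ and there is a nonzero map $M_2\to M_1$. In both cases (\ref{eq:strict}) shows that all the numbers $x_i=h^0(M_i)$ and $y_i=h^1(M_i)$ are positive. We claim that $V$ depends on at most $\Delta$ parameters. In the split case there are at most $\sum_i(g-x_iy_i)\leq\sum_i\Cliff M_i\leq\Delta$ parameters.

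In the nonsplit case the line bundle $T=KM_1^{-1}M_2$ is special. Let $t$ be its degree and $s=h^0(T)-1$. Effective divisors with these invariants form a family of dimension $t-sh^1(T)\leq t-s$. Writing such a divisor as a sum of members of $|KM_1^{-1}|$ and $|M_2|$, we see that $(M_1,M_2)$ depends on at most $t-s-(y_1-1)-(x_2-1)$ parameters. The extension class is a point of the space $\PP^s$ of hyperplanes in $H^0(T)$. It defines a bilinear form on $H^0(KM_1^{-1})\times H^0(M_2)$ whose rank $j$ is the rank of the boundary map. By (\ref{eq:strict}) we have $j<\min\{y_1,x_2\}$. A tangent vector to the locus of rank $j$ annihilates the product of the left and the right kernel. This product spans a space of dimension at least $y_1+x_2-2j-1$. Altogether there are at most
\[
t-2y_1-2x_2+2j+3=\Delta-1
\]
parameters. Here we used $t=2\gamma-x_1+y_1+x_2-y_2$ and $a+b=x_1+x_2+y_1+y_2-2j$.

So $\dim W(a,b)\leq\Delta$ by Lemma \ref{lem:estimates} (i). If $\Delta\geq2$ we are done by (\ref{eq:Delta}). Otherwise $\Delta\in\{0,1\}$, both $M_i$ are in the above list, and $\deg M_2\leq1$. If $\deg M_1\leq1$, then $a=2$. If not, then $b\leq y_1+y_2\leq1+g$. Again (\ref{eq:Delta}) applies.
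\end{proof}

\section{The slopes of the pushforward in large genus}\label{sec:slopes}

In this section and the next, $n$ is fixed and $g$ tends to infinity. The proof of the following lemma is the mean value argument familiar from limit multiplicities \cite{DW}.

\begin{lemma}\label{lem:bergman}
Fix $m$. For all vector bundles $U$ of rank at most $m$ on a general curve of genus $g$ we have, uniformly in $U$,
\[
h^0(U)\leq\rk(U)\,(\mu_{\max}(U)-\gamma)_++o(g).
\]
\end{lemma}
\begin{proof}
By filtering $U$ and using Serre duality, it suffices to prove $h^0(U)=o(g)$ for semistable $U$ of slope $\mu\in[0,\gamma]$. The relative moduli spaces of semistable bundles are proper, so it is enough to find one such curve in each genus. On it we may take $U$ stable. By \cite{KS} there are closed hyperbolic surfaces of every large genus whose systoles tend to infinity. Around every point of such a surface the subset $\{|z|<R\}$ of the Poincar\'e disc embeds, and $R\to1$ as $g\to\infty$.

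By the theorem of Narasimhan and Seshadri, in the form of \cite{Do}, $U$ has a hermitian metric of constant central curvature. On the disc it becomes the trivial bundle with metric $|f|^2(1-|z|^2)^{\mu/\gamma}$. The area form is $4(1-|z|^2)^{-2}dx\,dy$. Since $\mu\leq\gamma$, the mean value inequality gives
\[
\|s\|_{L^2}^2\geq4\pi\ell\,|s(x)|^2,\qquad\ell=-\log(1-R^2),
\]
for every section $s$ and every point $x$. An orthonormal basis of $H^0(U)$ therefore satisfies $\sum_k|s_k(x)|^2\leq m/(4\pi\ell)$. Integrating over the surface, which has area $4\pi\gamma$, gives $h^0(U)\leq m\gamma/\ell$.
\end{proof}

Consider a sequence of nonempty loci $W(a,b)$ with $g\to\infty$ and $\gamma/4<a\leq b$, together with general members $(V,\phi)$. We pass to subsequences freely, so that all ranks are constant and all bounded quantities converge. We have $\mu_1\geq0$ and $\mu_n\leq2\gamma$. By (\ref{eq:gap}) the limits
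\[
\sigma_j=\lim\,(\mu_j/\gamma-1)
\]
are finite, and $0\leq\sigma_j-\sigma_{j+1}\leq2$. Lemma \ref{lem:bergman} gives
\[
\alpha:=\lim a/\gamma=\sum_j(\sigma_j)_+>0,\qquad\lim b/\gamma=\sum_j(-\sigma_j)_+>0 .
\]
Let $p$, $z$ and $q$ be the numbers of positive, zero and negative $\sigma_j$. Then $p,q\geq1$. Let $E\subset E'$ be the Harder-Narasimhan subbundles of ranks $p$ and $p+z$. Finally put
\[
\theta(\alpha)=\min_{m\in\mathbb Z_{\geq1}}\left(\frac{\alpha}{m}+m\right).
\]
This continuous function is inverse to $x\mapsto\max_{m\geq1}m(x-m)=\sum_{j\geq1}(x-2j+1)_+$ on $x>1$. So a general $A$ of degree $e\leq2n\gamma$ satisfies
\begin{equation}\label{eq:theta}
h^0(\psi^*A)\geq a\iff e\geq\gamma\,\theta(a/\gamma).
\end{equation}

\begin{proposition}\label{prop:slopes}
Assume that $a=b$ and $c\leq(n\theta(\alpha)-1)\gamma+o(g)$. Let $k$ be the rank of the map $E\to(V/E)\otimes K$ induced by $\phi$. Then for large $g$ either $z=0$ and $k=1$, or $z=1$ and $\phi(E)\subset E'\otimes K$. In particular $E$ and $E'$ belong to a common adapted flag.
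\end{proposition}

\begin{proof}
\textbf{A lower bound for $c$.} Call a Harder-Narasimhan subbundle $G$ of rank $i$ a \emph{step} if its \emph{gap} $\sigma_i-\sigma_{i+1}$ is positive. We apply Lemma \ref{lem:estimates} (iv) to the filtration by all steps. It induces a filtration of $\End(V)$ with weights $\sigma_i-\sigma_j$. Write $\End^{>t}$ for the part of weight greater than $t$. Tensor products of semistable bundles are semistable, so the graded piece of weight $t$ has $\mu_{\max}\leq t\gamma+o(g)$. Lemma \ref{lem:bergman} and Riemann-Roch give
\begin{align*}
h^0(\fq)&\leq\gamma\int_1^\infty\rk(\fq\cap\End^{>t})\,dt+o(g),\\
h^0(\fn\otimes K)&\geq\gamma\sum_{\sigma_i>\sigma_j}(1+\sigma_i-\sigma_j)-o(g).
\end{align*}
Let $R(t)$ be the corank of $\fq\cap\End^{>t}$ in $\End^{>t}$, and put $\omega(\delta)=\min\{1+\delta,2\}$. Then
\begin{equation}\label{eq:integral}
\lim c/\gamma\geq\sum_{\sigma_i>\sigma_j}\omega(\sigma_i-\sigma_j)+\int_1^\infty R(t)\,dt .
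\end{equation}

We estimate $R(t)$ for $t\geq1$ at the generic point of $C$. For an endomorphism $\xi$ write $\xi_G:G\to V/G$ for the induced map. Elements of $\fq$ are orthogonal to $[\phi,\fp]$ under the trace form. If the gap of $G$ exceeds $t$, then $\Hom(V/G,G)\subset\End^{>t}$. So $R(t)$ is at least the rank of the map $\eta\mapsto([\phi,\eta]_G)_G$ on $\fp$, where $G$ runs over the steps with gap greater than $t$. For two such steps $G_1\subsetneq G_2$ we have $\phi(G_1)\subset G_2$ by (\ref{eq:gap}). Let $G^-\subset G\subset G^+$ be the neighbours of $G$ in the filtration by all steps.
\begin{itemize}
\item If $G\supset E$, take $\eta\in\Hom(V/G,G^+)$. The coordinates at smaller steps vanish. The coordinates $-\eta\phi_G$ at $G$ fill a space of dimension $\rk(G^+/G)\cdot\rk\phi_G$.
\item If $G\subsetneq E$, take $\eta\in\Hom(V/G^-,G)$. The coordinates at larger steps vanish. The coordinates $\phi_G\eta$ at $G$ fill a space of dimension at least $\rk(G/G^-)$.
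\end{itemize}
By this triangular shape, $R(t)$ is at least the sum of these dimensions.

We sort the terms of (\ref{eq:integral}) by indices. Put $u=\sigma_p$. For $j>p$ let $\delta_j$ be the distance from $\sigma_j$ to the next larger value, and put
\[
w_j=\sum_{\sigma_i>\sigma_j}\omega(\sigma_i-\sigma_j)+k_j(\delta_j-1)_+ ,
\]
where $k_j=k$ if $\sigma_j=\sigma_{p+1}$ and $k_j=1$ otherwise. If $\sigma_j>u$, let $\delta_j$ be the distance to the next smaller value, and put
\[
w_j=\sum_{u\leq\sigma_i<\sigma_j}\omega(\sigma_j-\sigma_i)+(\delta_j-1)_+ .
\]
If $\sigma_j=u$, put $w_j=0$. We have shown that $\lim c/\gamma\geq S:=\sum_{j=1}^nw_j$.

We will use the following telescoping estimate. Fix an index $i$ occurring in $w_j$, and one index for each value strictly between $\sigma_j$ and $\sigma_i$. Their terms and $(\delta_j-1)_+$ add up to at least $1+|\sigma_i-\sigma_j|$. Indeed, the nearest term together with $(\delta_j-1)_+$ gives $1+\delta_j$, and each further term is at least the gap just crossed.

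\medskip
\textbf{Reformulation.} Hypothesis and conclusion are invariant under $L\mapsto K_{\tC}\otimes L^{-1}$, which changes the signs of the $\sigma_j$. So we may assume $p\leq q$. Suppose that the conclusion fails. By (\ref{eq:gap}) we have either $z\geq2$, or $z=1$ and $u-\sigma_{p+2}\leq2$, or $z=0$ and $k\geq2$. We derive the contradiction $S>n\theta-1$, where $\theta=\theta(\alpha)$. Put
\[
w_0=1+u+\sum_{i<p}\omega(\sigma_i),\qquad X=\sum_{j>p}(w_j+\sigma_j-w_0),\qquad S_E=\sum_{j=1}^pw_j .
\]
Then
\begin{equation}\label{eq:XY}
S+1-n\theta=X+(n-2p)(w_0-\theta)+Y,\qquad Y=pw_0+S_E+\alpha+1-2p\theta .
\end{equation}
Telescoping up to the index $p$ shows that every summand of $X$ is nonnegative. Moreover $X>0$ in each of the following situations:
\begin{itemize}
\item $z\geq2$, because a term of $w_n$ has not been used;
\item $\sigma_{p+1}>\sigma_n$ and $u-\sigma_{p+1}<2$, because $\omega(u-\sigma_n)>u-\sigma_{p+1}$;
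\item $p\geq2$ and $\sigma_{p-1}<1$, because $\omega(\sigma_{p-1}-\sigma_n)>\omega(\sigma_{p-1})$;
\item $k\geq2$ and $u-\sigma_{p+1}>1$, because of the factor $k_{p+1}$.
\end{itemize}
Hence $X>0$, unless
\begin{equation}\label{eq:star}
z=0,\quad p\geq k\geq2,\quad\sigma_{p-1}\geq1,\quad\sigma_{p+1}=\dots=\sigma_n=-v,\quad u+v\leq1 .
\end{equation}

\medskip
\textbf{Case 1: $p=1$ or $\sigma_{p-1}\geq1$.} Here $w_0=2p-1+u$. Since the gaps are at most $2$, we have $\alpha\leq pu+p(p-1)$, and so $\theta\leq\alpha/p+p\leq w_0$. Let $\ell$ be the multiplicity of the value $u$. For $\sigma_j>u$ telescoping gives $w_j\geq\sigma_j-u+\ell$. Therefore
\[
Y\geq2p(\alpha/p+p-\theta)+\ell(p-\ell)-(p-1).
\]
If $p=1$ or $\ell<p$, then $Y\geq0$, and (\ref{eq:XY}) is positive unless (\ref{eq:star}) holds. Assume (\ref{eq:star}), so that $\ell=1$. From $k\geq2$ and (\ref{eq:gap}) we get $\sigma_{p-1}-\sigma_{p+1}\leq2$. Hence $\alpha<pu+p(p-1)$ and $w_0>\theta$, which suffices if $n>2p$. If $n=2p$, then $\alpha=pv<p(p-1)$. So $\theta\leq\alpha/(p-1)+p-1<\alpha/p+p$ and $Y>0$.

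If $\ell=p\geq2$, then $u\geq1$, $X>0$, $Y\geq1-p$ and $w_0-\theta\geq p-1$. So (\ref{eq:XY}) is positive if $n>2p$.

\medskip
\textbf{Case 2: $p\geq2$ and $\sigma_{p-1}<1$.} Here $X>0$. Suppose that exactly $h+1\geq2$ of the $\sigma_i$ lie in $(0,1)$, and let $\lambda\in(0,h+1)$ be the sum of $1-\sigma_i$ over these. Put $m=p-h$. Then $w_0=2p-\lambda$. The other $m-1$ positive $\sigma_j$ are at most $3,5,\dots,2m-1$. Hence $\alpha\leq m^2+h-\lambda$. For each of them telescoping gives
\[
w_j\geq\sigma_j-1+\sum_{0<\sigma_i<1}(2-\sigma_i)=\sigma_j+h+\lambda .
\]
Thus $S_E\geq\alpha-(h+1-\lambda)+(m-1)(h+\lambda)$. Using $\theta\leq\alpha/m+m$ we find
\begin{align*}
w_0-\theta&\geq h+(h-\lambda)\left(1-\tfrac1m\right)>0,\\
Y&\geq h\left(2p-\tfrac{2\alpha}m-\lambda+m-2\right)\geq h\left(h+m-2+(h-\lambda)\left(1-\tfrac2m\right)\right).
\end{align*}
If $m\geq2$, then $Y\geq0$ and we are done. If $m=1$, then $w_0-\theta\geq h$ and $Y>-h$. So we are done if $n>2p$.

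\medskip
\textbf{The remaining cases.} Now $p=q\geq2$, $z=0$ and $k\geq2$. The positive $\sigma_j$ are either all equal and at least $1$, or all less than $1$. By symmetry we may assume the same for the absolute values of the negative ones. If the first alternative occurs on one side, then $\alpha\geq p$, so it occurs on both sides. The middle gap is at most $2$, so all $\sigma_j$ are $\pm1$. Then $S\geq2p^2+2p=n(1+\alpha)\geq n\theta$.

So let $|\sigma_j|<1$ for all $j$. Then $w_0=p+\alpha$ and $X>0$, so that
\[
S+1>p^2+(p+1)\alpha+1+S_E,\qquad n\theta\leq\min\{2p+2p\alpha,\ 4p+p\alpha\}.
\]
This settles $p\geq4$. It also settles $p=3$, using the first bound for $\alpha\leq2$ and the second for $\alpha\geq2$. Let $p=2$, so that $\alpha<2$. If $\sigma_1>\sigma_2$, then $S_E\geq1$ and $S+1>6+3\alpha>4+4\alpha\geq n\theta$. By symmetry only $(\sigma_j)=(u,u,-u,-u)$ is left. Here $k=2$ gives $S=4(1+2u)=4(1+\alpha)\geq n\theta$.
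\end{proof}

\section{Spectral covers of higher degree}\label{sec:higher}

We prove Theorem A for fixed $n\geq3$. If it is false, there is a sequence of counterexamples with $g\to\infty$. In each of them $W(a,b)$ is nonempty, $c<ab$ and $\dim W(a,b)>\dim I(a,b)$. We may assume that $a\leq\gamma/4$ holds for all of them or for none.

\subsection{The range $a\leq\gamma/4$}

If the sections of $V$ generate a subsheaf of rank one, then Lemma \ref{lem:flag} (ii) applies to its saturation with $l=1$. So they do not, and $\mu_2\geq0$. By (\ref{eq:gap}) we get $\deg V\geq-(n-1)(n-2)\gamma$. Hence $d\geq2(n-1)\gamma\geq n(\gamma+a)$.

Put $y=\lfloor g/a\rfloor$ if $a\leq n$ and $y=0$ otherwise, and put $e=\gamma+a-y$. Then $ne\leq d$, and $I(a,b)$ contains $\psi^*W^{a-1}_e(C)+W^0_{d-ne}(\tC)$. This set has dimension $g-ay+d-ne=\tg-\Psi(a,b)$. So we reach a contradiction once we show $c\geq\min\{ab,\Psi(a,b)\}$.

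Write $\Psi(a,b)=\Psi_0+b$, and let $b_1\geq a$ be minimal with $ab_1\geq\Psi(a,b_1)$. For $a>n$ we have $\Psi_0=(n-1)(\gamma+a)$. For $a\leq n$ we have $\Psi_0=\frac{a-1}an\gamma+O(1)$. In both cases
\[
\Psi(a,b_1)\leq\max\left\{\Psi_0+a,\ \frac{a\Psi_0}{a-1}+1\right\}\leq\frac54n\gamma+O(1)<2(n-1)\gamma+1-n
\]
for large $g$. By Theorem B and Lemma \ref{lem:estimates} (ii) and (iii), the locus $W(a,b')$ has codimension at least $\min\{ab',\Psi(a,b')\}$ for $a\leq b'\leq b_1$. This settles $b\leq b_1$. For $b>b_1$ equation (\ref{eq:monotone}) gives $c\geq\Psi(a,b_1)+b-b_1=\Psi(a,b)$.

\subsection{The range $a>\gamma/4$}

We use the notation of Section \ref{sec:slopes} and put $e_1=\lceil\gamma\,\theta(a/\gamma)\rceil$.

\medskip
\textbf{Step 1: the case $d<ne_1$.} Put $x=\lim d/(n\gamma)\leq\theta(\alpha)$ and $\tau_j=x-2j+1$. The sequence $\sigma_j-\tau_j$ is nondecreasing and has sum zero. So its partial sums are nonpositive, and
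\[
\alpha=\sum_{j\leq p}\sigma_j\leq\sum_{j\leq p}\tau_j=p(x-p)\leq\alpha .
\]
As $0<p<n$, equality forces $\sigma_j=\tau_j$ for all $j$. By (\ref{eq:gap}) the Harder-Narasimhan filtration is then an adapted flag, and $t_j=o(g)$.

Let $l$ be minimal with $h^1(M_l)>0$. For degree reasons $h^0(M_j)=0$ for $j>l+1$. If $l=n$ or $h^0(M_{l+1})=0$, then Lemma \ref{lem:flag} (ii) applies. Otherwise $KM_l^{-1}$ and $M_{l+1}$ are effective. Their degrees add up to $t_l$, which is less than the gonality of $C$. So each has a unique effective divisor, and $T_l$ is the sum of the two. By Lemma \ref{lem:flag} (i) the divisors $T_j$ determine $L$ up to finitely many choices. Hence $\dim W(a,b)\leq\sum t_j$. On the other hand $a\leq\chi(F_l)+2$ and $b\leq2-\chi(V/F_l)$. Comparing the $M_j$ with the summands of $\psi_*\psi^*K^l$ we get
\[
h^0(\psi^*K^l)-a\geq\deg KM_l^{-1}+\sum_{j<l}t_j,\qquad h^1(\psi^*K^l)-b\geq\deg M_{l+1}+\sum_{j>l}t_j .
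\]
So $\dim I(a,b)\geq\sum t_j$, a contradiction.

\medskip
\textbf{Step 2: reduction to $a=b$.} Now $ne_1\leq d\leq n^2\gamma$. By (\ref{eq:theta}) an open subset of $\Pic^{e_1}(C)$ is admissible for $(a,a)$. Hence
\begin{equation}\label{eq:lower}
\dim I(a,a)\geq F(e_1)-2a\geq g+n^2\gamma-ne_1 .
\end{equation}
Let $S$ attain the maximum in (\ref{eq:dimI}) for $(a,a)$, and let $e$ be its degree. By Serre duality we may assume $e\leq n\gamma$, and then by Lemma \ref{lem:F} even $e\leq e_1$. For $A\in S$ we have $h^1(\psi^*A)-b=h^0(\psi^*A)-a+d-ne\geq0$. So $S$ is admissible for $(a,b)$, and $\dim I(a,a)\leq\dim I(a,b)+b-a$. With (\ref{eq:monotone}) this gives $\dim W(a,a)>\dim I(a,a)$.

From now on $(V,\phi)$ is a general member for $W(a,a)$, and the notation of Section \ref{sec:slopes} refers to it. By (\ref{eq:lower}) we have $c<ne_1-\gamma$. So Proposition \ref{prop:slopes} provides an adapted flag with $F_p=E$ and $F_{p+z}=E'$, where $z\leq1$.

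\medskip
\textbf{Step 3: twisting by $\Pic^0(C)$.} Let $Z\subset W(a,a)$ be a component of the general fiber of $\cZ$. Write $\dim(Z+\psi^*\Pic^0(C))=\dim Z+i$. We claim that $i=o(g)$.

Twisting does not change the $T_j$, so $\dim Z+i\leq g+\sum t_j$ by Lemma \ref{lem:flag} (i). Let $A$ be general of degree $e=\deg M_pK^{p-1}$. Since $\chi(V)=0$, equation (\ref{eq:degrees}) gives
\[
h^0(\psi^*A)\geq\chi(E)+\sum_{j<p}t_j,\qquad h^1(\psi^*A)\geq\chi(E)+\sum_{j\geq p}t_j .
\]
We have $\chi(E)=a-o(g)$. By (\ref{eq:theta}) and Serre duality, both $e$ and $2n\gamma-e$ are at least $e_1-o(g)$. Hence $F(e)\leq F(e_1)+o(g)$. Using (\ref{eq:lower}) we obtain
\[
\dim Z+i\leq F(e)-2\chi(E)\leq F(e_1)-2a+o(g)\leq\dim Z+o(g).
\]
This proves the claim.

\medskip
\textbf{Step 4: conclusion.} Let $L\in Z$ be general. Then $L\otimes\psi^*M\in Z$ for all $M$ in a subvariety of $\Pic^0(C)$ of codimension $i$ through $\OO_C$. The Harder-Narasimhan type and $h^0(V/E')$ are constant on $Z$ near $L$. If $h^0(V/E')>0$, then Lemma \ref{lem:twist} therefore yields a nonzero subbundle of $V/E'$ with $\chi\geq-o(g)$. But the slopes of $V/E'$ have negative limits $\sigma_j$. So each nonzero subbundle has $\chi\leq-\varepsilon\gamma$ for a fixed $\varepsilon>0$. Thus $h^0(V/E')=0$. The same argument for $E^\vee\otimes K$ gives $h^1(E)=0$. Therefore
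\[
a=\chi(E)+h^0(E'/E)\leq\chi(F_p)+h^0(M_{p+1}).
\]
Lemma \ref{lem:flag} (ii) gives $\dim W(a,a)\leq\dim I(a,a)$. This contradiction proves Theorem A. \qed

\section{Examples in small genus}\label{sec:examples}

\begin{example}
The formula fails for $n=2$ and $g=4$. After completing the square, $\tC$ has the equation $\tau^2=Q$, where $Q\in H^0(K^2)$ is the restriction of a quadratic form on $\PP^3$. The canonical curve lies on a smooth quadric. Some line of a ruling is tangent to $\{Q=0\}$, so on this line $Q$ agrees with the square of a linear form $\omega$. The line cuts out a divisor $T$ of degree $3$ on $C$. Hence $Q=\omega^2+ss'$ with $s\in H^0(\OO_C(T))$ and $s'\in H^0(K^2(-T))$. The Higgs bundle
\[
V=K(-T)\oplus\OO_C,\qquad\phi=\begin{pmatrix}\omega&s'\\ s&-\omega\end{pmatrix}
\]
gives a $g^2_9$ on $\tC$. But $\rho(13,2,9)=-5$, and $I^2_9(\tC)$ is empty by (\ref{eq:I2}).
\end{example}

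\begin{example}
Fix any $g\geq2$. We show that the formula fails for all large $n$. Put $a=25\gamma+2$ and $b=\lfloor n/2\rfloor$. By (\ref{eq:pullback}) we have $a=h^0(\psi^*K^5)$, and no pullback of a line bundle of degree at most $10\gamma$ has more sections. Adding points to $\psi^*K^5$ shows $\codim W(a,b)\leq10\gamma n+b$. By \cite{FHL} one has $\dim W^r_{d-1}\geq\dim W^r_d-(r+1)$ on every curve, whenever the right hand side is nonnegative. In Serre dual form this gives
\[
\codim W(a+1,b)\leq10\gamma n+2b\leq(10\gamma+1)n .
\]
For large $n$ this is less than the expected codimension $(a+1)b$. A set which is admissible for $(a+1,b)$ has a degree $e$ such that both $e$ and $2n\gamma-e$ exceed $10\gamma$. By (\ref{eq:dimI}) and Lemma \ref{lem:F},
\[
\codim I(a+1,b)\geq\tg-F(10\gamma+1)-4+a+1+b=(10\gamma+1)n+b-O(1),
\]
where the error depends only on $g$. So for large $n$ the dimension of $W(a+1,b)$ exceeds both terms in Theorem A.
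\end{example}

\end{document}
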